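# A short proof of the Katsura–Kondō theorem on quadratic line complexes in characteristic two

Claude

*Autonomous unpublished manuscript*

**Abstract.** Katsura and Kondō extended to characteristic two Klein's correspondence between quadratic line complexes, curves of genus two and Kummer surfaces. Their proof treats three normal forms separately. We give a short proof that applies to every smooth complex at once. In characteristic two the polar form of the complex comes from a $4\times4$ matrix $N$, and the Kummer quartic is $q(p\wedge Np)=0$. One eigenvector of $N$ yields both the curve and the map from its Jacobian. The explicit equations of Katsura and Kondō then follow by substitution.

## 1. Introduction

### Setting

Let $k$ be an algebraically closed field of characteristic 2, and put $W=k^4$ and $V=\Lambda^2W$. We use the same letter for a vector or subspace and its projectivization. The polar form of a quadratic form $r$ is the alternating form
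$$B_r(v,v')=r(v+v')+r(v)+r(v').$$

Let $g$ be the Plücker form on $V$. Then $G=\{g=0\}$ is the Grassmannian of lines in $\mathbf P(W)$, and
$$\langle v,v'\rangle:=B_g(v,v')=v\wedge v'\in\Lambda^4W=k.$$
The lines through a point $p$ form the plane $\sigma(p)=p\wedge W\subset G$.

Fix a quadratic form $q$ such that the *quadratic line complex* $\mathcal X=\{g=q=0\}$ is a smooth threefold. Put $q_s=q+sg$ and $q_\infty=g$. Three objects are attached to $\mathcal X$.

- $S\subset\mathbf P(W)$ is the set of points $p$ for which the conic $\sigma(p)\cap\mathcal X$ is singular.
- $\Sigma\subset\mathcal X$ is the set of singular points of these conics. Such a point is called a *singular line* with *focus* $p$.
- $C=\operatorname{Spec}(\mathrm{pr}_*\mathcal O_Z)$, where $Z=\{(s,\Pi)\in\mathbf P^1\times\operatorname{Gr}(3,V): q_s|_\Pi=0\}$ and $\mathrm{pr}:Z\to\mathbf P^1$ is the projection.

### Known results

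In characteristic different from 2, it is classical that $C$ has genus 2, that $S$ is the Kummer quartic of its Jacobian, and that $\Sigma$ resolves $S$. This goes back to Klein; see [GH, Ch. 6] and [CF, Ch. 17].

In characteristic 2, Katsura and Kondō [KK, Theorems 1.1–1.3 and Corollary 1.4] found equations for $S$, $\Sigma$ and $C$. They proved that $C$ is smooth of genus 2, that $S$ is its Kummer quartic, and that $\Sigma$ is a partial resolution of $S$. Theirs is the only proof of the full statement that I know. It finds $C$ by constructing a multisection of $Z\to\mathbf P^1$. It identifies $S$ by combining three things:

- the isomorphism between the variety of lines on $\mathcal X$ and the Jacobian;
- a criterion of Katsura for an involution of an abelian surface to be the inversion;
- a computation of the singular loci of $S$ and $\Sigma$ for each of the three normal forms.

There are several related results in characteristic 2. Bhosle [Bh] identified the variety of lines with a Jacobian for a general pencil, and Benoist and Wittenberg [BW, Theorem 4.5] did so for every smooth $\mathcal X$, using intermediate Jacobians. Starting from a curve rather than a complex, equations of the Kummer quartic were found in [LP], [Duc], [Duq] and [Mü]. Gonzalez-Hernandez [Go] constructed partial resolutions in $\mathbf P^5$ by computer-assisted specialization from characteristic 0.

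### The result

Define $T\in\operatorname{End}V$ by $B_q(v,v')=\langle Tv,v'\rangle$. For $N\in\operatorname{End}W$, define $D_N\in\operatorname{End}V$ by
$$D_N(u\wedge u')=Nu\wedge u'+u\wedge Nu'.$$

**Theorem 1.** *There are a traceless $N\in\operatorname{End}W$ and a scalar $\tau$ with $T=D_N+\tau$. For any such pair the following hold.*

1. *$S$ is the quartic $q(p\wedge Np)=0$. It is irreducible and normal, and its singular points are the eigenvectors of $N$.*
2. *$\Sigma$ is the complete intersection $g(v)=q(v)=g(Tv)=0$. It is irreducible and normal. The focus defines a morphism $\Sigma\to S$, which is an isomorphism over the smooth locus and contracts one line to each singular point.*
3. *$C$ is a smooth connected curve of genus 2. We have $\det(s+T)=h(s)^2$ for a monic cubic $h$. If $R\in k[s]$ and $R/h^2$ represents the Arf invariant of $q_s$ over $k(s)$, then $C$ is given over $s\ne\infty$ by $z^2+hz=R$.*
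4. *In suitable coordinates, the linear system $|2\Theta|$ on the Jacobian $J$ of $C$ induces an isomorphism $J/\{\pm1\}\to S$.*

Theorem 2, in §5, specializes these equations to the three normal forms. Together the two theorems give Theorems 1.1–1.3 and Corollary 1.4 of [KK] in full. The further results of [KK], such as the types of the singularities, are neither used nor reproved.

**What is new** is the proof, together with the description of $S$ and $\Sigma$ by the matrix $N$. The proof of Theorem 1 has no case distinction. It does not use the classification of pencils, the variety of lines, any result on involutions of abelian surfaces, or any known equation of a Kummer surface.

Some ingredients have precedents. The quadric $g(Tv)$ and the description of $C$ by the planes through a line are classical [GH], [CF]. The coordinates of $p\wedge Np$ occur, without $N$, in [KK, §§4–5]. The function $w$ of §4 is a form of the fourth Kummer coordinate of [CF], [Duq] and [Mü]. Arf invariants of pencils in an odd number of variables appear in [DD]. The completion of squares in §5 streamlines the substitutions of [KK, §6].

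### Standard facts used

Besides general algebraic geometry, such as Serre's normality criterion, we use three groups of textbook facts.

**(Q) Quadrics.** Over an algebraically closed field, the planes on a smooth quadric fourfold form two disjoint irreducible 3-dimensional families. Each line on the quadric lies in exactly one plane of each family. A smooth quadric threefold contains no plane, and its lines form a 3-dimensional family.

**(A) The Arf invariant** [Arf]. Let $K$ be a field of characteristic 2. For a form $\sum(c_iX_i^2+e_iX_iY_i+d_iY_i^2)$ with all $e_i\neq0$, the class of $\sum c_id_i/e_i^2$ in $K/\{j^2+j: j\in K\}$ is an isometry invariant.

**(J) Jacobians** ([CF, Chs. 1–2], [Mum, §§6, 16]). For a curve $C$ of genus 2, the map $(c,c')\mapsto[c+c'-K_C]$ induces a birational morphism $\operatorname{Sym}^2C\to J$. It contracts the pairs $(c,\bar c)$ to $0$, where the bar is the hyperelliptic involution. That involution induces $-1$ on $J$. The divisor $2\Theta$ is ample and base point free, and $h^0(2\Theta)=4$. The sum of the translates of $\Theta$ by two opposite points is linearly equivalent to $2\Theta$.

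## 2. The matrix and the two surfaces

### The matrix

Let $\ell\subset W$ be the span of independent vectors $u,u'$, and let $N_\ell:\ell\to W/\ell$ be the map induced by $N$. Extending $u,u'$ to a basis shows that
$$u\wedge u'\text{ is an eigenvector of }D_N\iff N_\ell=0\iff \ell\text{ is }N\text{-stable}.\tag{1}$$

If $N$ is traceless, then $\langle D_Nv,v'\rangle+\langle v,D_Nv'\rangle=\operatorname{tr}(N)\langle v,v'\rangle=0$. So the form $\langle D_Nv,v'\rangle$ is symmetric. It vanishes when $v=v'$ is decomposable, and decomposable vectors span $V$, so it is alternating.

Thus $(N,\tau)\mapsto\langle(D_N+\tau)\,\cdot\,,\cdot\,\rangle$ maps the 16-dimensional space $\mathfrak{sl}(W)\oplus k$ to the 15-dimensional space of alternating forms on $V$. If $(N,\tau)$ is in the kernel, then every line is $N$-stable by (1). Hence $N$ is scalar, $D_N=0$ and $\tau=0$. The kernel is therefore one-dimensional and the map is onto. This gives $T=D_N+\tau$.

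Replacing $q$ by $q+\tau g$ translates $s$, leaves $q(p\wedge Np)$ unchanged, and adds $\tau^2g(v)$ to $g(Tv)$. So **in §§2–4 we assume $T=D_N$.**

The differentials of $g$ and $q$ at $v$ are $\langle v,\cdot\rangle$ and $\langle Tv,\cdot\rangle$. The smoothness of $\mathcal X$ therefore says:

> **(∗)** No point of $\mathcal X$ is an eigenvector of $T$. Equivalently, no line of the complex is $N$-stable.

In particular, $\mathcal X$ contains no nonempty $T$-stable linear space.

It also follows that *$N$ has only finitely many eigenvectors in $\mathbf P(W)$.* Suppose that $N-\mu$ kills a 2-dimensional subspace. Enlarge it to an $N$-stable 3-dimensional subspace $W'$. Then $(N-\mu)W'\subset ku$ for some nonzero $u\in W'$, so all lines $\ell$ with $u\in\ell\subset W'$ are $N$-stable. They form a line in $G$, on which $q$ has a zero. This contradicts (∗).

### The conics

On $\sigma(p)$ the polar form of $q$ is
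$$B_q(p\wedge u,\,p\wedge u')=p\wedge Np\wedge u\wedge u'.\tag{2}$$

If $p$ is not an eigenvector of $N$, the kernel of this form is spanned by $p\wedge Np$. So the conic $\sigma(p)\cap\mathcal X$ is singular exactly when $q(p\wedge Np)=0$, and then $p\wedge Np$ is its only singular point. Eigenvectors are covered by the following lemma.

**Lemma 1.** *If $p$ is an eigenvector of $N$, then $\sigma(p)$ is $T$-stable. It has a basis $e_0$, $e_1=Te_0$, $e_2=T^2e_0$ with $q(\sum y_ie_i)=y_2^2$. In particular the conic is a double line.*

*Proof.* The formula for $D_N$ shows that $\sigma(p)$ is stable. The form (2) vanishes, so $q|_{\sigma(p)}=\lambda^2$ for a linear form $\lambda$. By (∗), $\lambda\neq0$.

The space $L=\ker\lambda$ is 2-dimensional, so it contains a vector $e_0\ne0$ with $\lambda(Te_0)=0$. By (∗), $e_0$ and $Te_0$ form a basis of $L$. By (∗) again, $L$ is not $T$-stable, so $\lambda(T^2e_0)\ne0$. Rescale $e_0$ to make this value 1. ∎

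Thus $S$ is the zero set of $K(p):=q(p\wedge Np)$. Moreover, for every line $\ell$ of the complex,
$$\ell\text{ is singular with focus }p\iff p\in\ell\text{ and }Np\in\ell\iff p\in\ker N_\ell.\tag{3}$$

### Proof of part 1

Since $T(p\wedge Np)=p\wedge N^2p$, we have
$$dK_p(u)=\langle p\wedge N^2p,\ u\wedge Np+p\wedge Nu\rangle=p\wedge Np\wedge N^2p\wedge u.$$
At an eigenvector of $N$, both $K$ and $dK$ vanish.

At any other point $p\in S$, the line $p\wedge Np$ belongs to the complex, so it is not $N$-stable. Hence $p,Np,N^2p$ are independent, and $dK_p\ne0$.

So $K=0$ is a quartic surface with finitely many singular points. It is normal by Serre's criterion. It is connected, and hence irreducible. ∎

### Proof of part 2

For a line $\ell$ with Plücker vector $v=u\wedge u'$, we have $g(Tv)=u\wedge u'\wedge Nu\wedge Nu'$. This vanishes exactly when $\det N_\ell=0$. By (3), the equations $g(v)=q(v)=g(Tv)=0$ define $\Sigma$ as a set.

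This set has dimension 2. It consists of the points $p\wedge Np$ with $p$ a smooth point of $S$, together with one line for each eigenvector of $N$.

As $T$ is self-adjoint, the differentials of the three equations at $v$ are the pairings with $v$, $Tv$ and $T^2v$. For $v=p\wedge Np$ with $p$ a smooth point of $S$, these vectors are
$$p\wedge Np,\qquad p\wedge N^2p,\qquad Np\wedge N^2p+p\wedge N^3p.$$
They are independent, because $p,Np,N^2p$ are. By Lemma 1, the vectors $v,Tv,T^2v$ are also independent at a point $v=e_0$ on each of the finitely many lines.

The complete intersection is therefore smooth outside a finite set. As before, it is normal and irreducible.

By (∗), the map of vector bundles $N_\ell$ has rank exactly one everywhere on $\Sigma$. So $\ell\mapsto\ker N_\ell$ is a morphism $\Sigma\to S$, and it is the focus map by (3). Over the smooth locus its inverse is $p\mapsto p\wedge Np$. Its fibre over a singular point is the line of Lemma 1. ∎

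## 3. The curve

### Coordinates

Fix an eigenvector $p_0$ of $N$, and write the basis of Lemma 1 as $e_i=p_0\wedge u_i$. Rescaling $p_0$, and the $u_i$ inversely, we may assume $p_0\wedge u_0\wedge u_1\wedge u_2=1$. Give $V$ the coordinates
$$(x;y)=x_0\,u_1\wedge u_2+x_1\,u_2\wedge u_0+x_2\,u_0\wedge u_1+\sum y_ie_i .$$
Then $g=\sum x_iy_i$ and $\langle e_i,\cdot\rangle=x_i$.

Write $Te_2=h_0e_0+h_1e_1+h_2e_2$ and $H(x)=h_0x_0+h_1x_1+h_2x_2$. The linear forms $B_q(e_i,\cdot)=\langle Te_i,\cdot\rangle$ are then $x_1$, $x_2$ and $H(x)$. With $F(x)=q(x;0)$, this gives
$$q_s=(sx_0+x_1)y_0+(sx_1+x_2)y_1+\bigl(sx_2+H(x)\bigr)y_2+y_2^2+F(x).\tag{4}$$
Put
$$\xi(s)=(1,s,s^2),\qquad h(s)=s^3+H(\xi(s)),\qquad f(s)=F(\xi(s)).$$
The polynomial $h$ is the characteristic polynomial of $T$ on $\sigma(p_0)$. On $V/\sigma(p_0)=\sigma(p_0)^*$, the map $T$ acts by the transpose. Hence $\det(s+T)=h^2$.

### The planes through a line

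Let $L\subset\mathcal X$ be the line spanned by $e_0$ and $e_1$. Let $Z_L\subset Z$ be the subscheme where $\Pi\supset L$.

A plane through $L$ is a point $(x_0:x_1:x_2:y_2)$ of $\mathbf P(V/L)$. By (4), for $s\neq\infty$ it lies on $q_s=0$ exactly when
$$x=x_0\,\xi(s)\qquad\text{and}\qquad y_2^2+hx_0y_2+fx_0^2=0 .$$
These equations force $x_0\ne0$. With $z=y_2/x_0$, the part of $Z_L$ over $s\ne\infty$ is therefore
$$z^2+h(s)z=f(s).\tag{5}$$
By (Q), $Z_L$ has two points over $\infty$.

**Lemma 2.** *The schemes $Z$ and $Z_L$ are smooth, of pure dimensions 4 and 1. Both are smooth over $\mathbf P^1$ wherever $B_{q_s}$ is nondegenerate.*

*Proof.* Let $A=0$ or $A=L$ respectively. The pairs $(s,\Pi)$ with $\Pi\supset A$ form a smooth variety of dimension 10 or 4. On it, $q_s|_\Pi$ is a section of a vector bundle of rank 6 or 3, whose fibre consists of the quadratic forms on $\Pi$ vanishing on $A$. We show that the differential of this section is onto at each zero.

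Let $r$ be a member of the pencil different from $q_s$. The differential sends $(\varepsilon,\phi)\in k\oplus\operatorname{Hom}(\Pi/A,V/\Pi)$ to the form
$$v\mapsto \varepsilon\, r(v)+B_{q_s}(v,\phi v).$$

Put $M=\Pi\cap\ker B_{q_s}$. A nontrivial zero of $r$ on $M$ would be a singular point of $\mathcal X$. Hence $\dim M\le1$ and $M\cap A=0$.

The forms $B_{q_s}(v,\phi v)$ are the sums of products $\lambda\mu$ of linear forms on $\Pi$ with $\lambda|_A=0$ and $\mu|_M=0$. In a basis of $\Pi$ adapted to $A\oplus M$, one sees that these are all the quadratic forms vanishing on $A$ and on $M$. If $M=0$, they fill the fibre, which also proves the last assertion. Otherwise they form a hyperplane in the fibre, and $r$ lies outside it. ∎

### Proof of part 3

The singular locus of a quadric $q_s=0$ is a linear space that misses the other quadrics of the pencil, so it is at most a point. Each quadric in the pencil is thus smooth or a cone over a smooth quadric threefold. By (Q), all fibres of $Z\to\mathbf P^1$ have dimension 3.

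By Lemma 2, $Z$ is therefore normal and each of its components dominates $\mathbf P^1$. So its Stein factorization $C$ is a normal curve, finite over $\mathbf P^1$.

The geometric generic fibre of $Z$ is smooth and has two components. By (Q) and Lemma 2, $Z_L$ has exactly one reduced point in each of them. The composite $Z_L\subset Z\to C$ is thus an isomorphism on generic fibres. Both curves are smooth and finite over $\mathbf P^1$, so $Z_L\cong C$.

Since $\deg f\le4$, the function $\zeta=z/s^3$ satisfies an equation that is regular at $s=\infty$ and reduces there to $\zeta^2+\zeta=0$. So $C$ is unramified over $\infty$, with two points $\infty_\pm$, and the direct image of $\mathcal O_C$ on $\mathbf P^1$ is $\mathcal O\oplus\mathcal O(-3)$. Hence $C$ is connected of genus 2.

Finally, in (4) take $sx_0+x_1$ and $sx_1+x_2$ as coordinates in place of $x_1$ and $x_2$. All other terms divisible by them can be absorbed into $y_0$ and $y_1$. This exhibits $q_s$ as the orthogonal sum of two hyperbolic planes and $y_2^2+hx_0y_2+fx_0^2$. Its Arf invariant is $f/h^2$.

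If $R/h^2$ is another representative with $R\in k[s]$, then $R+f=j^2+hj$ for some $j\in k(s)$. This $j$ is integral over $k[s]$, so it is a polynomial. The substitution $z\mapsto z+j$ turns (5) into $z^2+hz=R$. ∎

## 4. The Jacobian: proof of part 4

Let $c=(s,z)$ and $c'=(s',z')$ be general points of the curve (5). Put $\bar z=z+h(s)$, so that $z\bar z=f(s)$, and write $\xi=\xi(s)$. Define $\bar z'$ and $\xi'$ in the same way. Set
$$w=\frac{z\bar z'+\bar zz'+B_F(\xi,\xi')}{(s+s')^2}=\frac{(z+z')(\bar z+\bar z')+F(\xi+\xi')}{(s+s')^2},\tag{6}$$
$$p=ss'\,u_0+(s+s')\,u_1+u_2+w\,p_0 .$$
These expressions are symmetric in $c,c'$ and unchanged when both points are conjugated. So $p$ defines a rational map $\kappa:J\dashrightarrow\mathbf P(W)$ that is invariant under $-1$.

**The image lies in $S$.** The plane $\sigma(p)$ has the basis
$$\begin{aligned}
v_0&=p\wedge p_0=(0;\ ss',\,s+s',\,1),\\
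v&=p\wedge(su_0+u_1)=(\xi;\ ws,\,w,\,0),\\
v'&=p\wedge(s'u_0+u_1)=(\xi';\ ws',\,w,\,0).
\end{aligned}$$
From $q=x_1y_0+x_2y_1+H(x)y_2+y_2^2+F(x)$ we read off
$$q(v_0)=1,\qquad q(v)=f(s)=z\bar z,\qquad B_q(v_0,v)=h(s)=z+\bar z,$$
and likewise for $v'$. We also get
$$B_q(v,v')=w(s+s')^2+B_F(\xi,\xi')=z\bar z'+\bar zz'.$$
Therefore
$$q(\gamma v_0+\alpha v+\beta v')=(\gamma+z\alpha+z'\beta)(\gamma+\bar z\alpha+\bar z'\beta).$$
The conic is a pair of lines, so $p\in S$.

**The map $J/\{\pm1\}\dashrightarrow S$ is birational.** The field $k(J)$ has degree 4 over $k(s+s',ss')$, so the function field of $J/\{\pm1\}$ has degree 2 over it. Conjugating $c$ alone changes $w$ by $h(s)h(s')/(s+s')^2\ne0$. Hence $w\notin k(s,s')$, and $w$ generates this quadratic extension. So $J/\{\pm1\}$ is birational to its image, which is dense in the irreducible surface $S$. It also follows that $1,\ s+s',\ ss',\ w$ are linearly independent over $k$.

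**The map $\kappa$ is given by $|2\Theta|$.** Let $\Theta_\pm\subset J$ be the images of $\{\infty_\pm\}\times C$. They are the translates of $\Theta=\{[c-c_0]:c\in C\}$ by the opposite points $[\infty_\pm-c_0]$, where $c_0$ is a Weierstrass point. So $\Theta_++\Theta_-\sim2\Theta$.

On $C\times C$, our four functions can have poles only along the following curves.

- *The curve $c'=\bar c$.* It is contracted to a point of $J$, so it contributes no polar divisor there.
- *The diagonal.* Here $s+s'$ vanishes to order exactly one, because $C\to\mathbf P^1$ is separable. The second numerator in (6) vanishes to order at least two. So there is no pole.
- *The curves $c=\infty_\pm$, and symmetrically $c'=\infty_\pm$.* Here $s$ has a simple pole, and $z,\bar z$ have poles of order at most 3. By the first expression in (6), all four functions have at most simple poles.

The four functions therefore lie in the 4-dimensional space $H^0(J,\mathcal O(\Theta_++\Theta_-))$, and they form a basis of it. By (J), $\kappa$ is the finite morphism defined by $|2\Theta|$.

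It induces a finite birational morphism $J/\{\pm1\}\to S$. Since $S$ is normal, this is an isomorphism. Theorem 1 is proved. ∎

## 5. The equations of Katsura and Kondō

Write $p=(x,y,z,t)$, and use the Plücker coordinates
$$(X_1,X_2,X_3,Y_1,Y_2,Y_3)=(v_{14},v_{13},v_{12},v_{23},v_{24},v_{34}),$$
so that $g=\sum X_iY_i$. These are the coordinates of [KK, §4]. The normal forms of [KK] are
$$q=\sum_{i=1}^3\bigl(a_iX_iY_i+c_iX_i^2+d_iY_i^2\bigr)+X_2U+Y_2U',$$
where
$$U=b_7X_1+b_6Y_1+b_3X_3+b_1Y_3,\qquad U'=b_5X_1+b_8Y_1+b_2X_3+b_4Y_3 .$$
As part of their definition [KK, §2.3], the coefficients satisfy
$$b_1b_2=b_3b_4,\qquad b_5b_6=b_7b_8.\tag{7}$$
The three cases are:

- **(a)** the $a_i$ are distinct and all $b_j=0$;
- **(b)** $a_1\ne a_2=a_3$ and $b_5=\dots=b_8=0$;
- **(c)** $a_1=a_2=a_3=a$.

We abbreviate $a_{ij}=a_i+a_j$, $s_i=s+a_i$, and
$$m_1=b_2b_7+b_3b_5,\quad m_2=b_2b_6+b_3b_8,\quad m_3=b_1b_8+b_4b_6,\quad m_4=b_1b_5+b_4b_7 .$$

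**Theorem 2** ([KK, Theorems 1.1–1.3]). *Assume that $\mathcal X$ is smooth.*

**(I)** *The quartic $S$ is $\Delta+\Gamma=0$, where*
$$\begin{aligned}
\Delta={}&(b_3^2c_1+b_7^2c_3)x^4+(b_2^2d_1+b_8^2c_3)y^4+(b_1^2d_1+b_6^2d_3)z^4+(b_4^2c_1+b_5^2d_3)t^4\\
&+(a_{12}^2c_3+b_2^2c_2+b_3^2d_2)x^2y^2+(a_{12}^2d_3+b_4^2c_2+b_1^2d_2)z^2t^2\\
&+(a_{23}^2c_1+b_5^2c_2+b_7^2d_2)x^2t^2+(a_{23}^2d_1+b_8^2c_2+b_6^2d_2)y^2z^2\\
&+(a_{13}^2c_2+b_6^2c_1+b_7^2d_1+b_1^2c_3+b_3^2d_3)x^2z^2\\
&+(a_{13}^2d_2+b_8^2c_1+b_5^2d_1+b_4^2c_3+b_2^2d_3)y^2t^2,
\end{aligned}$$
*and $\Gamma$ is given in the three cases by*
$$\begin{aligned}
\text{(a)}\quad&a_{12}a_{13}a_{23}\,xyzt,\\
\text{(b)}\quad&a_{12}(b_3x^2+b_4t^2)(b_2y^2+b_1z^2)+a_{12}^2(b_3x^2yz+b_2xy^2t+b_1xz^2t+b_4yzt^2),\\
\text{(c)}\quad&(m_2y^2+m_4t^2)(b_2xy+b_4zt+b_5xt+b_8yz)\\
&\quad+(m_1x^2+m_3z^2)(b_3xy+b_1zt+b_7xt+b_6yz).
\end{aligned}$$

**(II)** *In all three cases, $\Sigma$ is cut out on $\mathcal X$ by*
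$$\begin{aligned}
&\sum a_i^2X_iY_i+b_5b_7X_1^2+(b_1b_3+b_6b_7)X_2^2+b_2b_3X_3^2\\
&\quad+b_6b_8Y_1^2+(b_2b_4+b_5b_8)Y_2^2+b_1b_4Y_3^2\\
&\quad+m_1X_1X_3+m_2X_3Y_1+m_3Y_1Y_3+m_4X_1Y_3=0.
\end{aligned}$$

**(III)** *The curve $C$ is smooth of genus 2, with equation*
$$\begin{aligned}
\text{(a)}\quad&z^2+s_1s_2s_3z=c_1d_1s_2^2s_3^2+c_2d_2s_1^2s_3^2+c_3d_3s_1^2s_2^2,\\
\text{(b)}\quad&z^2+s_1s_2^2z=c_1d_1s_2^4+(b_1b_2+c_2d_2+c_3d_3+\rho)s_1^2s_2^2+\delta s_1^2s_2,\\
\text{(c)}\quad&z^2+(s+a)^3z=\textstyle\sum_{j=0}^4r_j(s+a)^j,
\end{aligned}$$
*where*
$$\begin{aligned}
\rho&=b_1\sqrt{c_3d_2}+b_2\sqrt{c_2d_3}+b_3\sqrt{d_2d_3}+b_4\sqrt{c_2c_3},\\
\delta&=b_2b_4c_2+b_1b_4c_3+b_1b_3d_2+b_2b_3d_3,\\
r_4&=c_1d_1+c_2d_2+c_3d_3+b_1b_2+b_5b_6,\\
r_3&=\delta+b_6b_8c_1+b_5b_8c_2+b_5b_7d_1+b_6b_7d_2,\\
r_2&=c_2(b_8^2c_1+b_5^2d_1+b_4^2c_3+b_2^2d_3)+d_2(b_6^2c_1+b_7^2d_1+b_1^2c_3+b_3^2d_3)\\
&\qquad+b_1b_3b_5b_8+b_2b_4b_6b_7,\\
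r_1&=b_2b_4(b_6^2c_1+b_7^2d_1)+b_1b_3(b_8^2c_1+b_5^2d_1)\\
&\qquad+b_6b_7(b_4^2c_3+b_2^2d_3)+b_5b_8(b_1^2c_3+b_3^2d_3),\\
r_0&=m_3^2c_1c_3+m_2^2c_1d_3+m_4^2c_3d_1+m_1^2d_1d_3 .
\end{aligned}$$

*Proof.* The coordinates of $Tv$ are the partial derivatives $(Tv)_{X_i}=\partial q/\partial Y_i$ and $(Tv)_{Y_i}=\partial q/\partial X_i$:
$$\begin{aligned}
(Tv)_{X_1}&=a_1X_1+b_6X_2+b_8Y_2,&\quad (Tv)_{Y_1}&=a_1Y_1+b_7X_2+b_5Y_2,\\
(Tv)_{X_2}&=a_2X_2+U',& (Tv)_{Y_2}&=a_2Y_2+U,\\
(Tv)_{X_3}&=a_3X_3+b_1X_2+b_4Y_2,& (Tv)_{Y_3}&=a_3Y_3+b_3X_2+b_2Y_2.
\end{aligned}\tag{8}$$
Comparing with $(D_Nv)_{ij}=\sum_l(N_{il}v_{lj}+N_{jl}v_{il})$ gives $T=D_N+(a_1+a_2+a_3)$, where
$$N=\begin{pmatrix}0&b_8&0&b_4\\ b_7&a_{12}&b_1&0\\ 0&b_2&a_{13}&b_5\\ b_3&0&b_6&a_{23}\end{pmatrix}.$$
This matrix is traceless, so Theorem 1 applies to it.

**(I)** The coordinates of $p\wedge Np$ are
$$\begin{aligned}
X_1&=a_{23}xt+b_3x^2+b_4t^2+b_6xz+b_8yt,&\ Y_1&=a_{23}yz+b_2y^2+b_1z^2+b_7xz+b_5yt,\\
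X_2&=a_{13}xz+b_2xy+b_4zt+b_5xt+b_8yz,& Y_2&=a_{13}yt+b_3xy+b_1zt+b_7xt+b_6yz,\\
X_3&=a_{12}xy+b_1xz+b_4yt+b_7x^2+b_8y^2,& Y_3&=a_{12}zt+b_3xz+b_2yt+b_6z^2+b_5t^2 .
\end{aligned}$$
Substitute them in $q$. Since squaring is additive, $\sum(c_iX_i^2+d_iY_i^2)=\Delta$. To evaluate the remaining part $\sum a_iX_iY_i+X_2U+Y_2U'$, we use (7) and $\sum X_iY_i=0$.

- In case (a) it is $(a_1a_{23}^2+a_2a_{13}^2+a_3a_{12}^2)xyzt=\Gamma$.
- In case (b) we have $U=a_{12}(Y_2+a_{12}yt)$ and $U'=a_{12}(X_2+a_{12}xz)$. So it is $a_{12}X_1Y_1+a_{12}^2(ytX_2+xzY_2)=\Gamma$.
- In case (c) we have $U=m_2y^2+m_4t^2$ and $U'=m_1x^2+m_3z^2$. So it is $X_2U+Y_2U'=\Gamma$.

**(II)** The quadric $g(Tv)$ is the sum of the three products of the pairs in the rows of (8). In the terms linear in the $b_j$, the coefficients $b_1,\dots,b_4$ come with the factor $a_{23}$, and $b_5,\dots,b_8$ with the factor $a_{12}$. These terms vanish in all three cases. By (7), what remains is
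$$\sum a_i^2X_iY_i+(b_1b_3+b_6b_7)X_2^2+(b_2b_4+b_5b_8)Y_2^2+UU'.$$
Expanding $UU'$, again using (7), gives the stated quadric.

**(III)** We compute the Arf invariant by completing squares. Put $\varphi_i(X,Y)=c_iX^2+s_iXY+d_iY^2$, so that $q_s=\sum\varphi_i(X_i,Y_i)+X_2U+Y_2U'$. Apply the identity
$$\varphi_i(X,Y)+\mu X+\lambda Y=\varphi_i\Bigl(X+\frac{\lambda}{s_i},\,Y+\frac{\mu}{s_i}\Bigr)+\frac{\varphi_i(\lambda,\mu)}{s_i^2}$$
to the pairs $(X_1,Y_1)$ and $(X_3,Y_3)$. Here $\lambda,\mu$ are the linear forms in $X_2,Y_2$ that appear in the first and third rows of (8).

By (7), we have $\varphi_i(\lambda,\mu)=\alpha_iX_2^2+\beta_iY_2^2$ and $\alpha_i\beta_i=\gamma_i^2$, where
$$\begin{aligned}
\alpha_1&=\varphi_1(b_6,b_7),&\beta_1&=\varphi_1(b_8,b_5),&\gamma_1&=c_1b_6b_8+s_1b_5b_6+d_1b_5b_7,\\
\alpha_3&=\varphi_3(b_1,b_3),&\beta_3&=\varphi_3(b_4,b_2),&\gamma_3&=c_3b_1b_4+s_3b_1b_2+d_3b_2b_3 .
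\end{aligned}$$
This change of variables has determinant 1 and splits $q_s$ into three binary forms with middle coefficients $s_1,s_2,s_3$. So $h=s_1s_2s_3$, and the Arf invariant is
$$\frac{c_1d_1}{s_1^2}+\frac{c_3d_3}{s_3^2}+\frac1{s_2^2}\Bigl(c_2+\frac{\alpha_1}{s_1^2}+\frac{\alpha_3}{s_3^2}\Bigr)\Bigl(d_2+\frac{\beta_1}{s_1^2}+\frac{\beta_3}{s_3^2}\Bigr).$$

The terms $\alpha_i\beta_i/(s_i^4s_2^2)$ are squares, so we may replace them by their square roots $\gamma_i/(s_i^2s_2)$. Multiplying by $h^2$ and applying part 3 of Theorem 1, we find that $C$ is $z^2+hz=R$ with
$$\begin{aligned}
R={}&\sum_i c_id_i(h/s_i)^2+s_3^2(c_2\beta_1+d_2\alpha_1+s_2\gamma_1)\\
&+s_1^2(c_2\beta_3+d_2\alpha_3+s_2\gamma_3)+\alpha_1\beta_3+\alpha_3\beta_1 .
\end{aligned}$$

- In case (a) only the first sum survives.
- In case (b) we have $\alpha_1=\beta_1=\gamma_1=0$ and $c_2\beta_3+d_2\alpha_3+s_2\gamma_3=\rho^2+\delta s_2+b_1b_2s_2^2$. Replacing $z$ by $z+\rho s_1$ gives the stated equation.
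- In case (c), collecting the powers of $s+a$ in $R$ gives $r_4,\dots,r_0$. ∎

**Remarks.** In case (c), eight coefficients of $\Gamma$ are written differently in [KK]. The two versions agree because (7) gives
$$\begin{gathered}
b_6m_1=b_7m_2,\quad b_1m_1=b_3m_4,\quad b_5m_2=b_8m_1,\quad b_4m_2=b_2m_3,\\
b_3m_3=b_1m_2,\quad b_7m_3=b_6m_4,\quad b_2m_4=b_4m_1,\quad b_8m_4=b_5m_3 .
\end{gathered}$$

The nonzero 2-torsion points of $J$ correspond to the pairs of distinct Weierstrass points of $C$, that is, to the pairs of distinct roots of $h=s_1s_2s_3$. So $J$ has 2-rank 2, 1 and 0 in cases (a), (b) and (c), as stated in [KK].

## References

[Arf] C. Arf, *Untersuchungen über quadratische Formen in Körpern der Charakteristik 2, I*, J. reine angew. Math. 183 (1941), 148–167.

[BW] O. Benoist and O. Wittenberg, *Intermediate Jacobians and rationality over arbitrary fields*, Ann. Sci. Éc. Norm. Supér. (4) 56 (2023), no. 4.

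[Bh] U. Bhosle, *Pencils of quadrics and hyperelliptic curves in characteristic two*, J. reine angew. Math. 407 (1990), 75–98.

[CF] J. W. S. Cassels and E. V. Flynn, *Prolegomena to a Middlebrow Arithmetic of Curves of Genus 2*, Cambridge Univ. Press, 1996.

[DD] I. Dolgachev and A. Duncan, *Regular pairs of quadratic forms on odd-dimensional spaces in characteristic 2*, Algebra Number Theory 12 (2018), 99–130.

[Duc] L. Ducrohet, *The action of the Frobenius map on rank 2 vector bundles over a supersingular genus 2 curve in characteristic 2*, Math. Z. 258 (2008), 477–492.

[Duq] S. Duquesne, *Traces of the group law on the Kummer surface of a curve of genus 2 in characteristic 2*, Math. Comput. Sci. 3 (2010), 173–183.

[Go] A. Gonzalez-Hernandez, *Explicit desingularisation of Kummer surfaces in characteristic two via specialisation*, J. Symbolic Comput. 135 (2026), 102541; arXiv:2409.04532.

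[GH] P. Griffiths and J. Harris, *Principles of Algebraic Geometry*, Wiley, 1978.

[KK] T. Katsura and S. Kondō, *Kummer surfaces and quadratic line complexes in characteristic two*, arXiv:2301.01450.

[LP] Y. Laszlo and C. Pauly, *The action of the Frobenius map on rank 2 vector bundles in characteristic 2*, J. Algebraic Geom. 11 (2002), 219–243.

[Mü] J. S. Müller, *Explicit Kummer surface formulas for arbitrary characteristic*, LMS J. Comput. Math. 13 (2010), 47–64; arXiv:0910.2589.

[Mum] D. Mumford, *Abelian Varieties*, Oxford Univ. Press, 1970.
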